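\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Redshift and the Segal Conjecture]{Redshift in the Adams Spectral Sequence and the Segal Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

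\begin{abstract}
We prove the algebraic form of the Mahowald--Ravenel redshift conjecture for periodic families, at the prime $2$ and at every height: along the $v_n$ vanishing line, the algebraic Mahowald invariant eventually intertwines $v_n$-periodicity with $v_{n+1}$-periodicity. The proof gives a version of Lin's theorem that is uniform along this line and holds on every finite page of the Adams spectral sequence. The corresponding statement for homotopy groups can therefore fail only through differentials of unbounded length.
\end{abstract}

\maketitle

\section{Introduction}

We show that the algebraic Mahowald invariant turns $v_n$-periodic families into $v_{n+1}$-periodic families, for every $n\ge0$.

Let $Y$ be a finite $2$-local $C_2$-spectrum, with underlying spectrum $Y^e$ and geometric fixed points $\Phi Y$. Isotropy separation gives cofiber sequences
\[
(S^{-k\sigma}\wedge Y)^{C_2}\to\Phi Y\xrightarrow{\ \iota_k\ }\PP_kY:=\Sigma(S^{-k\sigma}\wedge Y)_{hC_2},
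\]
and the fiber of $\PP_{k+1}Y\to\PP_kY$ is $\Sigma^{-k}Y^e$. The Segal Conjecture for $C_2$, which is Lin's theorem \cite{Lin}, says that the limit of this tower is the $2$-completion of $\Phi Y$. So for $0\ne\alpha\in\pi_j\Phi Y$ there is a largest $k=\nu(\alpha)$ with $\iota_k\alpha=0$. The \emph{Mahowald invariant} $R(\alpha)\subset\pi_{j+k}Y^e$ is the set of lifts of $\iota_{k+1}\alpha$ to the fiber. For $Y=S^0$ this is the classical root invariant \cite{MR,BG}.

We call $Y$ \emph{formal} if $H_*Y^e$ and $H_*\Phi Y$ have the same dimension. In that case the same recipe, applied to Adams $E_2$-terms, attaches to each $0\neq z\in\Ext^{s,t}(H_*\Phi Y)$ an integer $\nu(z)$ and an \emph{algebraic Mahowald invariant} $R(z)\subset\Ext^{s,t+\nu(z)}(H_*Y^e)$. Set
\[
K=2^{n+1},\qquad D=K-1=|v_n|+1,\qquad D'=D+K=|v_{n+1}|+1.
\]
We call $Y$ \emph{$n$-adapted} if it is formal and, for some $c\ge 0$,
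\[
\Ext^{s,t}(H_*\Phi Y)=0\ \text{ for }t<Ds-c,\qquad \Ext^{s,t}(H_*Y^e)=0\ \text{ for }t<D's-c.
\]
These vanishing lines are parallel to $v_n$ and to $v_{n+1}$.

\begin{theorem}\label{main}
Let $Y$ be $n$-adapted and let $b\in\Z$. There are integers $C$, $s_0$ and $d>0$ such that the following hold for every nonzero $z\in\Ext^{s,t}(H_*\Phi Y)$ with $t\le Ds+b$.
\begin{enumerate}
\item $|\nu(z)-Ks|\le C$.
\item If $s\ge s_0$, the Adams periodicity operators $v_n^d$ and $v_{n+1}^d$ are bijective on the groups containing $z$ and $R(z)$, and
\[R(v_n^d\,z)=v_{n+1}^d\,R(z).\]
\end{enumerate}
\end{theorem}

For $n\ge1$, part (1) says that $R$ multiplies stems by $(2^{n+1}-1)/(2^n-1)$ up to a bounded error. In Proposition \ref{exist} we construct $Y_n$, with $\Phi Y_n$ of type $n$ and $Y_n^e$ of type $n+1$, such that $Y_n\wedge B$ is $n$-adapted for every finite spectrum $B$. The theorem thus applies to the sphere, and to any finite spectrum, with coefficients in a type $n$ complex. For classes in $\Ext(\F)$ itself, see Corollary \ref{sphere}.

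Mahowald and Ravenel conjectured that root invariants of $v_n$-periodic classes are $v_{n+1}$-periodic; see \cite{MR,Sh26}. The evidence consists mainly of computations at low heights, such as those in \cite{MR,Sad,Beh}. An algebraic version was stated as a theorem in \cite{Sh87}, but Shick reports in \cite{Sh26} that its proof rests on an incorrect Cartan formula. Behrens and Carlisle \cite{BC} related the conjecture to equivariant self-maps that are $v_n$ on $\Phi Y$ and $v_{n+1}$ on $Y^e$, and Burklund, Hausmann, Levy, and Meier \cite{BHLM} have constructed such maps at all heights. These maps bound $\nu$ from below. What the conjecture needs in addition is a matching bound from above. One could seek it $K(n+1)$-locally, where Huang \cite{Hua} identifies the relevant Tate spectrum with a chromatic overlap. However, the splitting theorem of \cite{BMR} for that overlap assumes $(p-1)\nmid n$, which excludes $p=2$.

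Our upper bound comes from a refinement of Lin's theorem. The proofs of that theorem by Hahn and Wilson \cite{HW}, Carrick \cite{Car}, and Nikolaus \cite{Nik} show that the tower $\PP_\bullet Y$ converges, and Carrick's does so by assembling chromatic localizations of norms of Real bordism. We ask instead how fast the tower converges along a chromatic family. Write $E_r(-)$ for the Adams spectral sequence.

\begin{theorem}\label{uniform}
Let $Y$ be $n$-adapted, let $r\ge2$, and let $b,e\in\Z$. There is $e'\ge e$ such that, for all $s$ and all $t\le Ds+b$:
\begin{enumerate}
\item[(I)] the map $E_r^{s,t}(\Phi Y)\to E_r^{s,t}(\PP_{Ks+e'}Y)$ is injective;
\item[(S)] the groups $E_r^{s,t}(\Phi Y)$ and $E_r^{s,t}(\PP_{Ks+e'}Y)$ have the same image in $E_r^{s,t}(\PP_{Ks+e}Y)$.
\end{enumerate}
\end{theorem}

For one bidegree at a time, this follows from the theorem of Lin, Davis, Mahowald, and Adams \cite{LDMA}. The new content is that $e'$ does not depend on $s$.

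Here is the idea behind (I). The dual Steenrod algebra represents the automorphisms of the additive group. Dividing the additive group by a point $x$ of order two identifies Tate cohomology over $\A(m)$ with a ring of Laurent polynomials in $x$ over the cohomology of $\A(m-1)$, and classes defined over the whole Steenrod algebra become constants. After restriction to the exterior algebra on $Q_n$, this identification reads $v_n=x^Kv_{n+1}$. A finite generation argument then shows that a constant of filtration $s$ which is divisible by much more than $x^{Ks}$ lies in a high power of the kernel of this restriction. The vanishing line rules that out.

\begin{remark}
We do not prove the Mahowald--Ravenel conjecture for homotopy groups, because our $e'$ depends on the page $r$. Corollary \ref{homotopy} shows that, for the complexes considered here, differentials of unbounded length are the only possible obstruction. Also, Theorem \ref{main}(2) concerns the late members of each family. We make no claim about the element-by-element statement of \cite{Sh87}.
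\end{remark}

\subsection*{Summary}
Section \ref{sec2} computes Tate cohomology over $\A(m)$, collects facts about vanishing lines, and constructs the complexes $Y_n$. Section \ref{sec3} bounds the divisibility of constants from both sides and deduces the two theorems.

\subsection*{Notation and Conventions}
Spectra are $2$-local, finite means compact, and $H=H\F$. We write $\A$ for the Steenrod algebra and $\A(m)$ for the subalgebra generated by the $Sq^{i}$ with $i\le 2^m$. Modules are graded homologically. For an $\A_*$-comodule $V$ we put $\Ext(V)=\Ext_{\A_*}(\F,V)$. We write $\Ext_m(V)$ for the same groups over $\A(m)_*$, and $\Lambda_m=\Ext_m(\F)$. A class in $\Ext^{s,t}$ has \emph{filtration} $s$, \emph{slope} $t/s$, and \emph{depth} $t-Ds$. For $m\ge n$, we let $\p\subset\Lambda_m$ be the kernel of restriction to the exterior algebra $E(Q_n)$, whose cohomology is $\F[v_n]$. A \emph{$v_n$-class} is an element of $\Lambda_m^{d,Dd}$, with $d>0$, that does not lie in $\p$.

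\section{Tate Cohomology and Vanishing Lines}\label{sec2}

\subsection{Lattices}
We use the following theorem throughout.

\begin{theorem}[Wilkerson \cite{Wil}]\label{wilk}
The algebra $\Lambda_m$ is finitely generated. It acts on $\Ext_m(V)$ for each finite module $V$, and on the cohomology of each sub-Hopf algebra of $\A(m)$, and these modules are finitely generated. A class in $\Lambda_m$ that restricts to zero on every elementary sub-Hopf algebra is nilpotent.
\end{theorem}

An elementary sub-Hopf algebra $E$ is exterior on a set of Milnor basis elements $P_i^l$. Thus $H^*(E)$ is polynomial on classes of filtration $1$ whose internal degrees $2^l(2^i-1)$ are distinct. Applied to $E(Q_n)$, the theorem shows that $v_n$-classes exist in $\Lambda_m$ for all $m\ge n$.

Let $Y$ be formal, and put
\[M=H_*\Phi Y,\qquad L=\pi_*(H\wedge Y)^{hC_2}.\]
Then $L$ is a finitely generated module over $\pi_*H^{hC_2}=\F[x]$, where $|x|=-1$. The localization theorem gives $L[x^{-1}]=M[x^{\pm1}]$, compatibly with Steenrod operations. The dimension of $H_*Y^e$ is the sum of the dimensions of the kernel and cokernel of $x$ on $L$, so formality says that $L$ is torsion-free. Hence $L\subset M[x^{\pm1}]$, and
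\[
\bar L:=L/xL=H_*Y^e,\qquad W_k:=M[x^{\pm1}]/x^kL=H_*\PP_kY.
\]
The map $\iota_k$ is induced by the inclusion $M\subset M[x^{\pm1}]$. The algebraic Mahowald invariant is defined by the exact sequences
\begin{equation}\label{cell}
0\to x^k\bar L\to W_{k+1}\to W_k\to0,\qquad \Ext^{s,t}(x^k\bar L)=\Ext^{s,t+k}(\bar L).
\end{equation}

\begin{definition}
Put $T_m(M)=\Ext_m(M[x^{\pm1}])$. A class in $T_m(M)$ has \emph{order at least $k$} if it comes from $\Ext_m(x^kL)$, or equivalently if it vanishes in $\Ext_m(W_k)$. Orders in $T_m(\F)$ refer to the lattice $\F[x]$.
\end{definition}

Lower bounds on orders add under the action of $T_m(\F)$ on $T_m(M)$. The element $X=x^{2^{m+1}}$ is $\A(m)$-invariant.

\begin{lemma}\label{noeth}
Each $\Ext_m(x^kL)$ is a finitely generated $\Lambda_m[X]$-module. There is $a\ge0$, independent of $k$, such that every class in the image of $\Ext_m(W_{k+a})\to\Ext_m(W_k)$ comes from $T_m(M)$.
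\end{lemma}

\begin{proof}
The quotient $\Ext_m(x^kL)/X$ embeds in $\Ext_m(x^kL/X)$, which is finitely generated over $\Lambda_m$. In each filtration, $\Ext_m(x^kL)$ is bounded above in internal degree, and $X$ lowers this degree. So lifts of generators of the quotient generate the whole module.

The kernel of $\Ext_m(x^kL)\to T_m(M)$ is the $X$-power torsion, so a single power $x^a$ of $X$ kills it. Up to a shift, $x^kL$ depends only on $k$ modulo $2^{m+1}$, so one $a$ works for all $k$. Now let $y\in\Ext_m(W_{k+a})$. Under the isomorphism $x^a\colon x^kL\cong x^{k+a}L$, the boundary of $y$ corresponds to a torsion class $\theta$. The image of this boundary in $\Ext_m(x^kL)$ is $x^a\theta=0$, as required.
\end{proof}

\subsection{Quotients of the additive group}
By Milnor \cite{Mil}, $G=\Spec\A_*$ is the group of power series $f(u)=u+\sum_{i\ge1}\xi_iu^{2^i}$ under composition. The subgroup $G(m)=\Spec\A(m)_*$ is defined by $\xi_i^{2^{m+2-i}}=0$ for $i\le m+1$ and $\xi_i=0$ for $i\ge m+2$. Its action on $\F[x^{\pm1}]$ comes from the tautological action on the punctured line.

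Let $\X_m$ be the action groupoid. Its objects are units $x$, and a morphism $x\to y$ is an $f\in G(m)$ with $f(x)=y$. If $\omega\colon\X_m\to G$ is the forgetful functor, then $T_m(M)=H^*(\X_m;\omega^*M)$.

The isomorphism below is a multiplicative form of the splitting in \cite[Lemma 1.3]{LDMA}, and part (2) is an algebraic form of the inequality of Jones \cite{Jon}. Part (3) is where the constant $K$ enters.

\begin{proposition}\label{tate}
For $m\ge1$ and every finite $\A_*$-comodule $M$, there is an isomorphism
\[T_m(M)\cong\Ext_{m-1}(M)[X^{\pm1}],\qquad X=x^{2^{m+1}},\]
compatible with products and with restriction to smaller $m$. It has the following properties.
\begin{enumerate}
\item The image of $z\in\Ext(M)$ in $T_m(M)$ is the constant given by the restriction of $z$ to $\A(m-1)$.
\item A constant $g\in\Lambda_{m-1}^{s,t}$ has order at least $t$.
\item Let $m\ge n+1$, and let $\sum_ja_jx^j$ be the image of $\rho\in\Lambda_m^{s,t}$ in $T_m(\F)$. Then $a_j\in\p$ for $j<-Ks$. If $\rho$ is a $v_{n+1}$-class, then $2^{m+1}$ divides $Ks$ and $a_{-Ks}$ is a $v_n$-class.
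\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi_x(u)=u+x^{-1}u^2$. This is a point of $G$, and as a polynomial it has roots $0$ and $x$. For $f\colon x\to y$ in $\X_m$, put
\[\pi(f)=\psi_y\circ f\circ\psi_x^{-1}=u+\sum\xi_i'u^{2^i}.\]
Then $\pi\colon\X_m\to G$ is a functor, and $\psi$ is a natural isomorphism $\omega\cong\pi$.

The additive polynomial $\psi_y\circ f$ vanishes at $x$, so it is divisible on the right by $\psi_x$. Thus $\pi(f)$ is a polynomial. Comparing coefficients in $\pi(f)\circ\psi_x=\psi_y\circ f$ gives
\begin{equation}\label{rec}
\xi_i'=x^{2^i}\bigl(\xi_{i+1}'+\xi_{i+1}+y^{-1}\xi_i^2\bigr)\qquad(i\ge1).
\end{equation}
By descending induction, $\xi'_i=0$ for $i\ge m+1$ and $(\xi_i')^{2^{m+1-i}}=0$ for $i\le m$. So $\pi$ lands in $G(m-1)$, and we obtain a functor
\[(\pi,X)\colon\X_m\to G(m-1)\times\Spec\F[X^{\pm1}],\]
whose target is a bundle of groups. It is faithfully flat on objects. It is faithful, since $f=\psi_y^{-1}\pi(f)\psi_x$.

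To see that it is full, suppose $x^{2^{m+1}}=y^{2^{m+1}}$. Then $u+(x+y)x^{-2}u^2$ is a morphism $x\to y$, so we may assume $x=y$. Given $f'=u+\sum\xi'_iu^{2^i}$ in $G(m-1)$, put $g_0=0$ and $g_i=\xi_i'+x^{-1}g_{i-1}^2$. By induction, $g_i^{2^{m+1-i}}=0$ for $i\le m$ and $g_i=0$ for $i\ge m+1$. The polynomial $g=\sum g_iu^{2^i}$ satisfies $\psi_x(g(u))=f'(u)-u$. Therefore $f(u)=u+g(\psi_x(u))$ fixes $x$ and satisfies $\psi_xf=f'\psi_x$. Its coefficients $g_i+x^{-2^{i-1}}g_{i-1}$ satisfy the equations of $G(m)$.

Faithfully flat change of rings for Hopf algebroids \cite[Theorem 3.3]{HoS} now gives $H^*(\X_m;\pi^*M)\cong\Ext_{m-1}(M)[X^{\pm1}]$. The natural isomorphism $\psi$ identifies $\pi^*M$ with $\omega^*M$, and $\pi^*z$ with $\omega^*z$ for $z\in H^*(G;M)$. This gives the isomorphism and (1). The formulas are homogeneous and do not depend on $m$, which gives the compatibilities.

Since $y/x$ is a unit of $\A(m)_*[x]$, equation \eqref{rec} also shows that $\xi_i'$ is divisible by $x^{2^i-1}$ in $\A(m)_*[x]$. Hence a cobar cochain of internal degree $t$ pulls back along $\pi$ to a multiple of $x^t$. This proves (2).

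For (3), let $\epsilon^2=0$ and restrict to the automorphisms
\[f_\epsilon(u)=u+\epsilon\,\psi_x(u)^K=u+\epsilon u^K+\epsilon x^{-K}u^{2K}\]
of the object $x$. We have $\pi(f_\epsilon)=u+\epsilon u^K$, and these points form the subgroup corresponding to $E(Q_n)$. So $\omega^*\rho$ restricts to $\sum_j(a_j|_{E(Q_n)})\,x^j$. On the other hand, $f_\epsilon$ sends $\xi_{n+1}$ to $\epsilon$, sends $\xi_{n+2}$ to $\epsilon x^{-K}$, and kills all other monomials of positive degree. A reduced cobar cocycle for $\rho$ therefore restricts to $v_n^s$ times a polynomial of degree at most $s$ in $x^{-K}$. The coefficient of $x^{-Ks}$ is the coefficient of $[\xi_{n+2}|\cdots|\xi_{n+2}]$ in the cocycle, which is $1$ when $\rho$ is a $v_{n+1}$-class.
\end{proof}

\subsection{Generalities on vanishing lines}
The results of this subsection are of a familiar kind; compare \cite{MS} and \cite[Section 4]{HS}. We prove them in the form that we need.

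\begin{lemma}\label{approx}
Let $V$ be an $\A_*$-comodule with $\Ext^{s,t}(V)=0$ for $t<\delta s-c$, where $\delta>0$. Then $\Ext_m^{s,t}(V)$ vanishes in the same range, and $\Ext^{s,t}(V)\to\Ext_m^{s,t}(V)$ is bijective for $t<\delta(s-1)-c+2^{m+1}$.
\end{lemma}

\begin{proof}
We have $\Ext_m(V)=\Ext(B\otimes V)$ for $B=(\A/\!/\A(m))_*$, and $B/\F$ lies in degrees at least $2^{m+1}$. Filter $B$ by degree.
\end{proof}

Suppose that $Y$ is $n$-adapted. The comodule $W_k$ is an increasing union with subquotients $x^j\bar L$ for $j<k$, so
\begin{equation}\label{Wvan}
\Ext^{s,t}(W_k)=\Ext_m^{s,t}(W_k)=0\qquad\text{for }t+k\le D's-c.
\end{equation}
Given $b$ and $e$, we say that $m\ge n+1$ is \emph{large for $(b,e)$} if the maps
\[
\Ext^{s,t}(M)\to\Ext^{s,t}_{m-1}(M),\qquad \Ext^{s,t}(V)\to\Ext_m^{s,t}(V)\quad(V=W_k,\ x^k\bar L)
\]
are bijective whenever $t\le Ds+b$ and $k\le Ks+e$. In this range $t+k\le D's+b+e$. So by Lemma \ref{approx}, all but finitely many $m$ are large for $(b,e)$.

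\begin{lemma}\label{rays}
\begin{enumerate}
\item Let $\q\subset\Lambda_m$ be a bihomogeneous prime such that $\Lambda_m/\q\neq\F$ is concentrated on a line $t=\delta s$. Then $\delta$ is an integer. If $\delta=D$, then $\q=\p$.
\item $\Lambda_m$ is a finite module over a subalgebra generated by finitely many bihomogeneous classes of positive filtration and integer slope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are finitely many elementary subalgebras, so by Theorem \ref{wilk}, $\q$ contains the kernel of restriction to one of them, say $E$. As $H^*(E)$ is finite over $\Lambda_m$, some prime $\q'$ lies over $\q$. Passing to the ideal generated by its bihomogeneous elements, we may take $\q'$ bihomogeneous. The domain $H^*(E)/\q'$ is integral over $\Lambda_m/\q$, so it is concentrated on the same line. The polynomial generators of $H^*(E)$ have distinct integer slopes. Hence exactly one of them has slope $\delta$, and the others generate $\q'$. If $\delta=D$, then $Q_n\in E$ and $\q'$ is the kernel of restriction to $E(Q_n)$.

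(2) Let $J$ be the ideal generated by all such classes. It is finitely generated, so by the graded Nakayama lemma it suffices to show that $\Lambda_m/J$ is finite. If not, choose $\q$ maximal among the bihomogeneous primes that contain $J$ and differ from the augmentation ideal. The classes of least slope in $\Lambda_m/\q$ span, together with $1$, a subring which is also a quotient. By maximality, $\Lambda_m/\q$ is concentrated on a line. Its slope is an integer by (1), and this contradicts $J\subset\q$.
\end{proof}

\begin{lemma}\label{band}
Let $V$ be a finite $\A_*$-comodule with $\Ext^{s,t}(V)=0$ for $t<Ds-c$. Let $m\ge n$ and $b\in\Z$.
\begin{enumerate}
\item For large $N$, the module $\p^N\Ext_m(V)$ vanishes in depth at most $b$.
\item A $v_n$-class $w\in\Lambda_m$ acts bijectively on $\Ext_m(V)$ in depth at most $b$ and sufficiently high filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
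Let $\mathfrak a$ be the radical of the annihilator of the finitely generated module $\Ext_m(V)$. Depths in this module are bounded below, so $\mathfrak a$ contains every class of negative depth. Suppose that $g\in\p$ has depth zero and $g\notin\mathfrak a$. The depth zero part of $\Lambda_m/\mathfrak a$ is a reduced quotient ring, so one of its minimal primes avoids $g$. By Lemma \ref{rays}(1), the preimage of that prime is $\p$, which is a contradiction.

Thus $\p$ has finitely many bihomogeneous generators, each of which has positive depth or acts nilpotently. A monomial of length $N$ in these generators either acts as zero or has depth at least $N$ minus a constant. This proves (1).

Let $U$ be the kernel or the cokernel of $w$. It is finitely generated over $\Lambda_m/w$, and $\Lambda_m/(\p,w)$ is finite. So $U/\p^NU$ is finite for every $N$. By (1), $U$ is finite in depth at most $b$, and this proves (2).
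\end{proof}

Choose $m$ so that $\Ext(V)\to\Ext_m(V)$ is bijective in depth at most $b$. A $v_n$-class of filtration $d$ then acts on this part of $\Ext(V)$. This action is the \emph{Adams periodicity operator} $v_n^d$. Two choices agree after passing to suitable powers, since the depth zero classes of $\p$ act nilpotently. All of this applies equally with $n+1$ in place of $n$.

\subsection{Adapted complexes}
We follow the construction of type $n$ complexes in \cite[Section 4]{HS}, which Kuhn and Lloyd \cite{KL} applied to equivariant projective spaces. It rests on a theorem of J.~Smith (see \cite[Appendix C]{Rav}): for $q\ge1$ and $N=q(q+1)/2$, there is an idempotent $\varepsilon\in\Z_{(2)}[\Sigma_N]$ such that, for an $\F$-vector space $U$, one has $\varepsilon U^{\otimes N}\ne0$ if and only if $\dim U\ge q$.

\begin{proposition}\label{exist}
For every $n\ge0$ there is an $n$-adapted $Y_n$ such that $\Phi Y_n$ has type $n$ and $Y_n^e$ has type $n+1$. If $B$ is a finite spectrum with trivial action, then $Y_n\wedge B$ is $n$-adapted.
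\end{proposition}

\begin{proof}
Let $Z$ be the real projective space of the representation $(K+1)+K\sigma$, modulo the projective line of a trivial plane. Then
\[
Z^e=\RP_2^{2K},\qquad\Phi Z=\RP_2^{K}\vee\RP^{K-1}_+ .
\]
Both have reduced cohomology of dimension $q=2K-1$. Let $Y_n$ be the summand of $Z^{\wedge N}$, with the diagonal $C_2$-action, that is split off by $\varepsilon$. The cohomology groups of $Y_n^e$ and $\Phi Y_n$ have the form $\varepsilon V^{\otimes N}$, where $V$ is the cohomology of $Z^e$ or of $\Phi Z$. They are nonzero and have equal dimension, so $Y_n$ is formal.

By Anderson and Davis \cite{AD}, a finite $\A$-module has a vanishing line $t<Ds-c$ if its Margolis homology vanishes for all $P=P^l_i$ with $l<i$ and $|P|<D$. The same holds with $D'$. Each such $P$ acts nontrivially on the corresponding $V$. Indeed, if $y$ is the generator of $H^1(\RP^\infty)$, then $P$ is nonzero on $y^{2^l}$ when $l>0$, and on $y^3$ when $l=0$. It remains to deduce that $\varepsilon V^{\otimes N}$ is $P$-acyclic.

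Let $S_a=Sq(0,\dots,0,a)$, with $a$ in position $i$, so that $P=S_{2^l}$. Then
\[S_ay^j=\binom ja y^{j-a+2^ia},\qquad\Delta P=\sum_a S_a\otimes S_{2^l-a}.\]
Let the weight of $y^j$ be the number of zeros among the lowest $l+1$ binary digits of $j$. Since $l<i$, an operation $S_a$ with $a\le2^l$ raises weight by the binary digit sum of $a$. So $P$ acts on $V^{\otimes N}$ as $\partial$ plus terms raising weight by at least two, where the derivation $\partial$ extending $P$ raises weight by one.

Write $V=U\oplus F$ over $\F[\partial]/\partial^2$, with $F\ne0$ free. Then $V^{\otimes N}$ is $\Sigma_N$-equivariantly the sum of $U^{\otimes N}$ and a free module, and $\varepsilon U^{\otimes N}=0$. Thus $\varepsilon V^{\otimes N}$ is $\partial$-acyclic. The spectral sequence of the weight filtration shows that it is $P$-acyclic.

In particular, $H^*\Phi Y_n$ is $Q_j$-acyclic for $j<n$, so $\Phi Y_n$ has type at least $n$. The Atiyah--Hirzebruch spectral sequence for $K(n)^*\Phi Z$ collapses for degree reasons. It then collapses for smash powers and their retracts, so the type is exactly $n$. The same argument applies to $Y_n^e$. The last claim follows by induction on the cells of $B$.
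\end{proof}

\section{Uniform Convergence of Lin's Tower}\label{sec3}

\subsection{The order of a constant}
We first bound orders from above. No vanishing line is needed for this.

\begin{proposition}\label{upper}
Let $Y$ be formal and $m\ge n+1$. There is a constant $C$ such that, for all $N\ge0$, any $\beta\in\Ext^{s,t}_{m-1}(M)\subset T_m(M)$ of order at least $Ks+C(N+1)$ lies in $\p^N\Ext_{m-1}(M)$.
\end{proposition}

\begin{proof}
Choose finitely many bihomogeneous algebra generators of $\Lambda_m$. By Lemma \ref{noeth}, we can also choose finitely many bihomogeneous $\Lambda_m[X]$-module generators of $\Ext_m(L)$. Expand their images as Laurent polynomials by Proposition \ref{tate}, and choose $C_0\ge0$ so that every exponent of $x$ that occurs is at least $-C_0$. Put $C=C_0+2^{m+1}$.

Let $\beta$ have order at least $k$, and let $k_0$ be the largest multiple of $2^{m+1}$ with $k_0\le k$. Then $\beta$ comes from $x^{k_0}\Ext_m(L)$. So it is a sum of terms $x^i\rho_1\cdots\rho_q\lambda$ of filtration $s$, where $i\ge k_0$ and the $\rho_\alpha$ and $\lambda$ are among the chosen generators. Taking constant terms, we write $\beta$ as a sum of products
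\[a_1\cdots a_q\,\mu,\qquad\text{with}\quad i+j_0+j_1+\dots+j_q=0,\]
where $\mu\ne0$ is the coefficient of $x^{j_0}$ in $\lambda$, and $a_\alpha\neq0$ is the coefficient of $x^{j_\alpha}$ in $\rho_\alpha$.

Fix one such product, and suppose that exactly $N'$ of its factors $a_\alpha$ lie in $\p$. By Proposition \ref{tate}(3), each of the others has $-j_\alpha\le Ks_\alpha$, where $s_\alpha$ is the filtration of $\rho_\alpha$. As $\sum s_\alpha\le s$, we get
\[k<i+2^{m+1}\le Ks+C_0(N'+1)+2^{m+1}\le Ks+C(N'+1).\]
So if $k\ge Ks+C(N+1)$, then every product has $N'>N$.
\end{proof}

\begin{corollary}\label{inj}
Let $Y$ be formal, with $\Ext^{s,t}(M)=0$ for $t<Ds-c$. For each $b$ there is $e$ such that $\Ext^{s,t}(M)\to\Ext^{s,t}(W_{Ks+e})$ is injective whenever $t\le Ds+b$.
\end{corollary}

\begin{proof}
By Lemma \ref{approx}, choose $m\geq n+1$ so that $\Ext(M)\to\Ext_{m-1}(M)$ is injective in depth at most $b$. Choose $N$ as in Lemma \ref{band}(1) for $\Ext_{m-1}(M)$, and put $e=C(N+1)$. By Proposition \ref{tate}(1), a class in the kernel restricts to a constant of order at least $Ks+e$. That constant lies in $\p^N\Ext_{m-1}(M)$, so it is zero.
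\end{proof}

The next bound goes in the other direction. It holds in every depth, and this is what allows us to discard the nonconstant terms of a Laurent polynomial.

\begin{proposition}\label{lower}
Let $Y$ be $n$-adapted and $m\ge1$. There is a constant $C_m$ such that every $\beta\in\Ext_{m-1}^{s,t}(M)\subset T_m(M)$ has order at least $Ks-C_m$.
\end{proposition}

\begin{proof}
Take the classes of integer slope that Lemma \ref{rays}(2) provides in $\Lambda_{m-1}$. Each has slope at most $D$ or at least $D+1=K$. So $\Ext_{m-1}(M)$ is spanned by products $g^+g^-\mu$, where $\mu$ ranges over a finite set, $g^-$ is a monomial in classes of the first kind, and $g^+$ is a monomial in classes of the second kind.

Let $b_0$ bound the depths of the $\mu$. Then $g^-\mu$ has depth at most $b_0$. If its filtration is $s'$, then by \eqref{Wvan} it has order at least $Ks'-b_0-c$. By Proposition \ref{tate}(2), $g^+$ has order at least $K(s-s')$. So $C_m=b_0+c$ works.
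\end{proof}

\begin{corollary}\label{const}
Let $Y$ be $n$-adapted, and fix $b$, $e$ and $m\geq 1$. For all sufficiently large $m'>m$ and all $t\le Ds+b$, each $\theta\in T_{m'}^{s,t}(M)$ has the same image in $\Ext_m^{s,t}(W_{Ks+e})$ as its constant term.
\end{corollary}

\begin{proof}
Take $2^{m'+1}>\max(b+c,\,e+C_m)$. Write $\theta=\sum\beta_jx^j$, where $j$ runs over multiples of $2^{m'+1}$ and $\beta_j\in\Ext_{m'-1}^{s,t+j}(M)$. If $j<0$, then $\beta_j$ has depth less than $-c$, so it is zero. If $j>0$, then the restriction of $\beta_jx^j$ to $T_m(M)$ has order at least $Ks-C_m+j>Ks+e$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}
Statements (I) and (S) remain true when $e$ is decreased or $e'$ is increased. We argue by induction on $r$.

For $r=2$, statement (I) is Corollary \ref{inj}. To prove (S), choose $m$ large for $(b,e)$. Then choose $m'>m$ that is large for $(b,e)$ and satisfies Corollary \ref{const}. Let $a$ be given by Lemma \ref{noeth} for $m'$, and take $e'\ge e+a$.

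Let $y\in\Ext^{s,t}(W_{Ks+e})$ come from $W_{Ks+e'}$. By the choice of $a$, the restriction of $y$ to $\A(m')$ is the image of some $\theta\in T_{m'}(M)$. Since $m'$ is large, the constant term of $\theta$ is the restriction of a class $z\in\Ext^{s,t}(M)$. By Corollary \ref{const} and Proposition \ref{tate}(1), the classes $y$ and $\iota_{Ks+e}z$ have the same restriction to $\A(m)$. Since $m$ is large, they are equal.

Now assume the theorem for $r$. If $(s,t)$ has depth at most $b$, then the source of a $d_r$ entering it and the target of a $d_r$ leaving it have depth at most $b_1=b+Dr$. Choose $e_1\ge e$ so that (I) holds on $E_r$ for $b_1$ and $e_1$. Put $e_2=e_1+Kr$. Choose $e'\ge e_2$ so that (S) holds on $E_r$ for $b_1$, $e_2$ and $e'$. We claim that this $e'$ works on $E_{r+1}$.

Let $z\in E_r^{s,t}(\Phi Y)$ be a cycle whose image in $E_r(\PP_{Ks+e'}Y)$ is a boundary $d_ry$. The class $y$ has filtration $s-r$, and $K(s-r)+e_2=Ks+e_1$. So by (S), the image of $y$ in $E_r(\PP_{Ks+e_1}Y)$ comes from some $y_0\in E_r(\Phi Y)$. Then $z-d_ry_0$ vanishes in $E_r(\PP_{Ks+e_1}Y)$, and $z=d_ry_0$ by (I). This proves (I) on $E_{r+1}$.

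Let $y\in E_r^{s,t}(\PP_{Ks+e'}Y)$ be a cycle. By (S), its image in $E_r(\PP_{Ks+e_2}Y)$ comes from some $z\in E_r^{s,t}(\Phi Y)$. The class $d_rz$ has filtration $s+r$, and it vanishes at the stage $Ks+e_2=K(s+r)+e_1$ of the tower. So $d_rz=0$ by (I). This proves (S) on $E_{r+1}$.\qed

\subsection{Proof of Theorem \ref{main}}
Let $e$ be given by Corollary \ref{inj}. Together with \eqref{Wvan}, it yields
\[Ks-b-c\le\nu(z)<Ks+e,\]
which is part (1).

For part (2), choose $m$ and $m'$ as in the proof of (S). Let $w'\in\Lambda_{m'}$ be a $v_{n+1}$-class, and let $d$ be its filtration. By Proposition \ref{tate}(3), the element $x^{Kd}$ is $\A(m')$-invariant, and the constant term of $x^{Kd}w'\in T_{m'}(\F)$ is a $v_n$-class $w\in\Lambda_{m'-1}$. We use $w$ and $w'$ to define the operators $v_n^d$ and $v_{n+1}^d$. By Lemma \ref{band}(2), they are bijective on the groups in question when $s$ is large.

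Multiplication by $w'$, followed by the $\A(m)$-linear isomorphism $x^{Kd}$, gives maps
\[\tau\colon\Ext_m^{s,t}(W_k)\to\Ext_m^{s+d,\,t+Dd}(W_{k+Kd}).\]
They are compatible with the sequences \eqref{cell}, and on the terms $\bar L$ they act as $v_{n+1}^d$. For $t\le Ds+b$ and $k\le Ks+e$, we may regard $\tau$ as a map of $\Ext$ groups over $\A_*$, because $m$ is large for $(b,e)$. The class $x^{Kd}w'z\in T_{m'}(M)$ has constant term $wz$, so Corollary \ref{const} gives
\begin{equation}\label{commute}
\tau(\iota_kz)=\iota_{k+Kd}(v_n^dz)\qquad\text{for }k\le Ks+e.
\end{equation}

We claim that $\tau$ is bijective in this range once $s$ is large. Let $\Gamma(V)$ be the cohomology of the cone of multiplication by a cocycle for $w'$ on the $\A(m)$-cobar complex of $V$. Index it so that there is an exact sequence
\[\Gamma^{s-1,t}(V)\to\Ext_m^{s,t}(V)\xrightarrow{w'}\Ext_m^{s+d,\,t+D'd}(V)\to\Gamma^{s,t}(V).\]
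Put $b'=b+e+D'$. By Lemma \ref{band}(2) at height $n+1$, there is $s_1$ such that $\Gamma^{s,t}(\bar L)=0$ for $s\ge s_1$ and $t\le D's+b'$. The functor $\Gamma$ has long exact sequences and commutes with increasing unions. Hence $\Gamma^{s,t}(W_k)=0$ for $s\ge s_1$ and $t+k\le D's+b'$. If $s>s_1$ and $t+k\le D's+b+e$, both end terms of the sequence vanish for $V=W_k$, and the claim follows.

Finally, let $k=\nu(z)$, so that $k+1\le Ks+e$. Apply \eqref{commute} at $k$ and at $k+1$. Since $\tau$ is injective, we find that $\nu(v_n^dz)=k+Kd$. For the same reason, a class $\gamma\in\Ext^{s,t+k}(\bar L)$ maps to $\iota_{k+1}z$ if and only if $v_{n+1}^d\gamma$ maps to $\iota_{k+Kd+1}(v_n^dz)$. As $v_{n+1}^d$ is bijective, $R(v_n^dz)=v_{n+1}^dR(z)$.\qed

\subsection{The sphere and homotopy groups}
The sphere is not adapted, but Proposition \ref{upper} still applies to it.

\begin{corollary}\label{sphere}
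Let $m\ge n$, and let $w\in\Lambda_m$ be a $v_n$-class of filtration $d$. Let $z_N\in\Ext(\F)$, for $N\geq 0$, be classes that restrict to $w^N\beta$, where $\beta\in\Lambda_m$ is nonzero in the localization at $\p$. Then $\nu(z_N)\le NKd+O(1)$.

Suppose in addition that the $z_N$ are the images of classes of bounded depth under a map $\Phi Y\to S^0$, with $Y$ $n$-adapted. Then $\nu(z_N)=NKd+O(1)$.
\end{corollary}

\begin{proof}
By Krull's intersection theorem, $\beta\notin\p^a(\Lambda_m)_\p$ for some $a$. Since $w$ is a unit in this localization, no $w^N\beta$ lies in $\p^a$. The upper bound is now Proposition \ref{upper}, for $Y=S^0$ and $m+1$.

A map $\Phi Y\to S^0$ carries $L$ into $x^{-c'}\F[x]$ for some $c'$. It therefore lowers $\nu$ by at most $c'$, and the lower bound follows from \eqref{Wvan}.
\end{proof}

We end with the consequence for homotopy groups. Let $n\ge1$, let $Y$ be $n$-adapted, and suppose given a self-map
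\[\tilde v\colon S^{d(D-1)+dK\sigma}\wedge Y\to Y\]
such that $\tilde v^e$ is a $v_{n+1}$-self-map and $v=\Phi\tilde v$ is a $v_n$-self-map of Adams filtration at least $d$. For $Y=Y_n\wedge B$, a self-map of this degree exists by \cite[Example 9.6]{BHLM}. A power of it satisfies the condition on filtration, by the construction and asymptotic uniqueness of $v_n$-self-maps \cite{HS}, \cite[Chapter 6]{Rav}.

Let $\alpha\in\pi_*\Phi Y$ satisfy $v^N\alpha\ne0$ for all $N$. Let $z_N$ be a permanent cycle detecting $v^N\alpha$, and put $k_N=\nu(v^N\alpha)$. Then $\iota_{k_N}z_N$ becomes zero on some page of the Adams spectral sequence of $\PP_{k_N}Y$. Let $r_N$ be the first such page.

\begin{corollary}\label{homotopy}
If the sequence $r_N$ is bounded, then $\tilde v^e\cdot R(v^N\alpha)\subset R(v^{N+1}\alpha)$ for all large $N$. In particular, the Mahowald invariants of the $v^N\alpha$ then contain a $v_{n+1}$-periodic family.
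\end{corollary}

\begin{proof}
The filtration $s_N$ of $z_N$ is at least $Nd$, so $z_N$ has depth at most $|\alpha|$. The vanishing line gives $s_N\le Nd+O(1)$. Theorem \ref{uniform}(I), applied on the page $\max_N r_N$, shows that $k_N-NKd$ is bounded above.

The map $\tilde v$ induces maps $\Sigma^{d(D-1)}\PP_kY\to\PP_{k+Kd}Y$. These are compatible with $v$ on $\Phi Y$ and with $\tilde v^e$ on the fibers of the tower. Hence $k_N-NKd$ is nondecreasing, and so it is eventually constant. Once $k_{N+1}=k_N+Kd$, the same maps carry $R(v^N\alpha)$ into $R(v^{N+1}\alpha)$. No Mahowald invariant contains zero, which gives the last claim.
\end{proof}

\end{document}
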